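\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\title[Wave and Klein--Gordon estimates on hyperbolic spaces]
{A short proof of the dispersive and Strichartz estimates\\
for wave and Klein--Gordon equations\\ on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\ts}{\tilde{\sigma}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gconf}{\gamma_{\mathrm{conf}}}

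\begin{document}

\begin{abstract}
We give a short proof of the dispersive estimates, the Strichartz estimates and the global well--posedness theorem of Anker and Pierfelice for Klein--Gordon equations on real hyperbolic spaces, with all their endpoints. At high frequency we only bound the size of dyadic pieces of the kernel. These pieces are summed without loss by an inequality which follows in a few lines from the uniform convexity of $L^p$. No expansion of spherical functions, parametrix or analytic family of operators is needed. The linear estimates are proved in the same way in all dimensions $n\ge2$, and no logarithmic factor occurs when $n=2$.
\end{abstract}

\maketitle

\section{Introduction}

On $\R^n$, the dispersion of waves is measured by the estimate
\[
\bigl\|(-\Delta)^{-\frac\sigma2}e^{it\sqrt{-\Delta}}\bigr\|_{L^{q'}\to L^q}
\lesssim|t|^{-(n-1)(\frac12-\frac1q)},
\]
where $2<q<\infty$ and $\sigma=(n+1)(\frac12-\frac1q)$. This decay lies behind the Strichartz estimates \cite{GV,KT} and hence behind the low regularity theory of semilinear wave equations \cite{LS}. Its usual proof is brief. One bounds the kernel of each dyadic piece, interpolates with $L^2$, and sums by Littlewood--Paley theory \cite{Br,GV}. For a nonlinearity $|u|^\gamma$ with $\gamma$ close to $1$, the Euclidean decay is too weak to prevent small solutions from blowing up \cite{Si}.

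Waves disperse more strongly on the real hyperbolic space $\Hn$, $n\ge2$. There the spectrum of $-\Delta$ is $[\rho^2,\infty)$, with $\rho=\frac{n-1}2$. Fix $\kappa>0$ and $\tilde\kappa\ge\rho$, set
\[
D=\sqrt{-\Delta-\rho^2+\kappa^2},\qquad
\tD=\sqrt{-\Delta-\rho^2+\tilde\kappa^2},
\]
and consider the Klein--Gordon equation
\begin{equation}\label{KG}
\begin{cases}
\;\partial_t^2u+D^2u=F,\\
\;u(0)=f,\quad\partial_tu(0)=g.
\end{cases}
\end{equation}
For $\kappa=\rho$ this is the wave equation, which Metcalfe and Taylor \cite{MT1,MT2} treated in dimension $3$. The limit case $\kappa=0$ was studied by Tataru \cite{Ta} and by Anker, Pierfelice and Vallarino \cite{APV}. For all $\kappa>0$ and $n\ge2$, Anker and Pierfelice \cite{AP} proved dispersive and Strichartz estimates at the critical regularity, and deduced small data global well--posedness for powers down to $\gamma>1$.

The critical regularity is the expensive part of these results. A nonzero spectral multiplier with compact support is unbounded on $L^q(\Hn)$ for $q\ne2$ \cite{CS}, so the Euclidean summation cannot be copied. Instead, \cite{AP} interpolates an analytic family of operators, whose kernel must be controlled on the light cone. This requires the Harish--Chandra expansion, refined bounds for its coefficients, and borderline kernel estimates from earlier work with Vallarino. Anker and Zhang \cite{AZ} reach all noncompact symmetric spaces with the same kind of family, by means of the Hadamard parametrix and the Poisson kernel in complex time.

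Closest to our approach are the papers of Sire, Sogge, Wang and Zhang \cite{SSWZ} for $\kappa=0$ and of Dai and Wang \cite{DW} for $\kappa>0$. They work on asymptotically hyperbolic manifolds and decompose dyadically, starting from a microlocal description of the spectral measure. Their Strichartz estimates miss the critical regularity, a loss which \cite{SSWZ} attributes to the lack of a square function estimate. There is also an elementary energy proof of global existence \cite{SSW}, for $H^1\times L^2$ data and $\gamma<1+\frac2{n-2}$.

Our purpose is to show that the dyadic method gives the results of \cite{AP} in full. We write each dyadic piece as a product $Q_jV_jQ_j$. The middle factor has compact spectral support, and is only required to map $L^{q'}$ to $L^q$. The outer factors are differences of time averages of the heat semigroup, and a telescoping sum gives
\begin{equation}\label{key}
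\sum\nolimits_j\|Q_jf\|_{L^{q'}}^2\lesssim\|f\|_{L^{q'}}^2 .
\end{equation}
The Cauchy--Schwarz inequality then adds up the pieces. As a result, the kernel near the light cone can be estimated by taking absolute values under the integral sign.

The paper runs as follows. Section \ref{Spherical} contains the spherical analysis that we use, and Section \ref{Kernel} the two kernel bounds. In Section \ref{Dispersive} we prove \eqref{key} and the dispersive estimate \cite[Corollary 4.4]{AP}. In particular, for $2<q<\infty$ and $\sigma\ge(n+1)(\frac12-\frac1q)$,
\[
\|\tD^{-\sigma}e^{itD}\|_{L^{q'}\to L^q}\lesssim
\begin{cases}
\;|t|^{-(n-1)(\frac12-\frac1q)}&\text{if }0<|t|\le1,\\
\;|t|^{-\frac32}&\text{if }|t|\ge1.
\end{cases}
\]
This holds also for $n=2$, where the small time bound of \cite{AP} carries a logarithm. Section \ref{Strichartz} gives the Strichartz estimates \cite[Theorem 5.2 and Corollary 5.3]{AP}. Section \ref{GWP} gives the well--posedness result \cite[Theorem 6.1]{AP}; two explicit choices of exponents replace the graphical case analysis of that paper. (Numbers refer to the arXiv version.)

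No result of \cite{AP} or \cite{APV} is used. Besides textbook facts about $\Hn$ and the Riesz--Thorin theorem, the dispersive estimate relies on the convexity inequality \eqref{convex} and on the two classical oscillatory integral bounds in Appendix A. Afterwards we quote, as \cite{AP} does, the abstract theorem of Keel and Tao and the Sobolev embedding (Appendix B).

Several ideas are borrowed. The use of the integral formula for spherical functions inside the light cone, and the form of the low frequency bound, come from \cite{AP}. Wei \cite{W} combines that formula with the radial differential equation to estimate dyadic Schr\"odinger kernels on $\mathbb{H}^2$. Lemma \ref{low} is an instance of the Kunze--Stein phenomenon, proved by cutting the kernel into shells as in \cite{To}. Littlewood--Paley theory based on semigroups is due to Stein \cite{St1}, and heat flow projections are a familiar tool on $\Hn$ (see \cite{LOS}). The telescoping argument behind \eqref{key} goes back to Pisier \cite{Pi} for martingales, and versions for ergodic averages appear in \cite[Lemma 3.1]{ANT} and \cite{AR}.

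\section{Spherical analysis on real hyperbolic spaces}\label{Spherical}

The facts preceding Lemma \ref{phi} are classical; see \cite{He,Ko}. In polar coordinates the volume element is a constant multiple of $(\sinh r)^{2\rho}\,dr\,d\theta$, where $d\theta$ is the normalized measure on $\mathbb{S}^{n-1}$. For $\lambda\in\R$, the spherical function $\varphi_\lambda=\varphi_{-\lambda}$ is the smooth real radial solution of
\begin{equation}\label{ODE}
\varphi_\lambda''+2\rho\,(\coth r)\,\varphi_\lambda'+(\lambda^2+\rho^2)\,\varphi_\lambda=0,
\qquad\varphi_\lambda(0)=1.
\end{equation}
It is given by
\begin{equation}\label{integral}
\varphi_\lambda(r)=\int_{\mathbb{S}^{n-1}}(\cosh r-\theta_1\sinh r)^{-\rho-i\lambda}\,d\theta
=\int_{[-r,r]}e^{-i\lambda s}\,d\mu_r(s),
\end{equation}
where $s=\log(\cosh r-\theta_1\sinh r)$ and $\mu_r$ is a positive measure of mass $\varphi_0(r)$. One has
\begin{equation}\label{phi0}
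|\partial_\lambda^k\varphi_\lambda(r)|\le r^k\varphi_0(r),
\qquad\varphi_0(r)\lesssim(1+r)\,e^{-\rho r}\lesssim1.
\end{equation}

Let $D_0=\sqrt{-\Delta-\rho^2}$, so that $D=\omega(D_0)$ with $\omega(\lambda)=\sqrt{\lambda^2+\kappa^2}$. Convolution with an integrable radial function $k$ is the operator $m(D_0)$, where $m(\lambda)=\int_{\Hn}k\,\varphi_\lambda$. Hence
\begin{equation}\label{L2}
\|f*k\|_{L^2}\le\|f\|_{L^2}\int_{\Hn}|k|\,\varphi_0 .
\end{equation}
Conversely, if $m\in C_c^\infty(\R)$ is even, then $m(D_0)$ is convolution with
\begin{equation}\label{inversion}
k(r)=\int_\R m(\lambda)\,\varphi_\lambda(r)\,\nu(\lambda)\,d\lambda,
\qquad
\nu(\lambda)=c_n\Bigl|\frac{\Gamma(\rho+i\lambda)}{\Gamma(i\lambda)}\Bigr|^2 .
\end{equation}
By a \emph{symbol of order $d$} we mean a smooth even function $m$ on $\R$ such that $|m^{(k)}(\lambda)|\le C_k(1+|\lambda|)^{d-k}$ for all $k\ge0$. The density $\nu$ is an even polynomial multiplied by $\lambda^2$ if $n$ is odd, and by $\lambda\tanh\pi\lambda$ if $n$ is even. It is a symbol of order $n-1$, and $\nu(\lambda)/\lambda$ is smooth.

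We need one more well--known bound, and we include its proof.

\begin{lemma}\label{phi}
For $|\lambda|\ge1$ and $r>0$, we have $|\varphi_\lambda(r)|\lesssim(|\lambda|\sinh r)^{-\rho}$.
\end{lemma}

\begin{proof}
Let $\lambda\ge1$. By \eqref{phi0} we may assume that $r\ge1/\lambda$. According to \eqref{ODE}, the function $v=(\sinh r)^\rho\varphi_\lambda$ solves $v''+\lambda^2v=\rho(\rho-1)(\sinh r)^{-2}v$. Thus $E=v^2+(v'/\lambda)^2$ satisfies
\[
E'=\frac{2\rho(\rho-1)}{\lambda^2\sinh^2r}\,vv'\le\frac{|\rho(\rho-1)|}{\lambda r^2}\,E,
\]
and therefore $E(r)\le e^{|\rho(\rho-1)|}E(1/\lambda)$. Integrating
$((\sinh r)^{2\rho}\varphi_\lambda')'=-(\lambda^2+\rho^2)(\sinh r)^{2\rho}\varphi_\lambda$
from $0$ gives $|\varphi_\lambda'(1/\lambda)|\lesssim\lambda$. Hence $E(1/\lambda)\lesssim\lambda^{-2\rho}$.
\end{proof}

\section{Kernel estimates}\label{Kernel}

For an even function $a\in C_c^\infty(\R)$, the kernel of $a(D_0)e^{itD}$ is
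\begin{equation}\label{w}
w_t^a(r)=\int_\R a(\lambda)\,e^{it\omega(\lambda)}\,\varphi_\lambda(r)\,\nu(\lambda)\,d\lambda .
\end{equation}

\subsection{Estimate at low frequency}

\begin{theorem}\label{kernellow}
For a fixed even $a\in C_c^\infty(\R)$, and for all $t\in\R$ and $r\ge0$,
\[
|w_t^a(r)|\lesssim(1+|t|)^{-\frac32}\,(1+r)^2\,\varphi_0(r).
\]
\end{theorem}

\begin{proof}
For $|t|\le1$ use $|\varphi_\lambda|\le\varphi_0$. Let $|t|\ge1$. Since $\omega'=\lambda/\omega$, an integration by parts gives
\[
w_t^a(r)=\frac it\int_\R e^{it\omega(\lambda)}\,\psi_r'(\lambda)\,d\lambda,
\qquad
\psi_r(\lambda)=a(\lambda)\,\omega(\lambda)\,\frac{\nu(\lambda)}\lambda\,\varphi_\lambda(r).
\]
On a compact interval containing the support of $a$, the function $\omega''=\kappa^2\omega^{-3}$ has a positive lower bound. By van der Corput's lemma (Lemma A.1), $|w_t^a(r)|\lesssim|t|^{-3/2}\|\psi_r''\|_{L^1}$. Finally $\|\psi_r''\|_{L^1}\lesssim(1+r)^2\varphi_0(r)$ by \eqref{phi0}.
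\end{proof}

\subsection{Estimate at high frequency}

Let $N\ge2$. We call $a$ a \emph{bump at scale $N$} if $a(\lambda)=\psi(|\lambda|/N)$, where $\psi$ is smooth and supported in $[\frac12,2]$. Constants in estimates for bumps may depend on bounds for $\psi$ and its derivatives, but not on $N$.

\begin{theorem}\label{kernelhigh}
Let $a$ be a bump at scale $N$ and let $M\ge0$. For all $t\ne0$ and $r\ge0$,
\[
|w_t^a(r)|\lesssim N^{\frac{n+1}2}\,|t|^{-\rho}\,(1+|t|)^{-M}.
\]
\end{theorem}

\begin{proof}
Let $c=\frac12\omega'(1)>0$. If $r\ge c|t|$, we take absolute values in \eqref{w}. Lemma \ref{phi} gives
\begin{equation}\label{outside}
|w_t^a(r)|\lesssim N^{n}\,(N\sinh c|t|)^{-\rho}.
\end{equation}
If $r\le c|t|$, we use evenness, insert \eqref{integral} and set $\lambda=N\xi$:
\[
w_t^a(r)=2N^n\int_{[-r,r]}\int_{1/2}^2e^{iNt\phi(\xi)}\,\psi(\xi)\,\frac{\nu(N\xi)}{N^{n-1}}\,d\xi\,d\mu_r(s),
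\]
where $\phi(\xi)=\sqrt{\xi^2+\kappa^2/N^2}-s\xi/t$. Since $\omega'$ increases and $N\xi\ge1$, we have $\phi'(\xi)=\omega'(N\xi)-s/t\ge c$. The phase, the amplitude and all their derivatives are bounded on $[\frac12,2]$, uniformly in $N,s,t$. As $\mu_r$ has bounded mass, non--stationary phase (Lemma A.2) gives
\begin{equation}\label{inside}
|w_t^a(r)|\lesssim N^n\,(1+N|t|)^{-\rho-M}.
\end{equation}
Both \eqref{outside} and \eqref{inside} imply the claim, because $n-\rho=\frac{n+1}2$.
\end{proof}

\section{Dispersive estimates}\label{Dispersive}

\subsection{Low frequencies}

\begin{lemma}\label{low}
Let $a\in C_c^\infty(\R)$ be even and let $2<q,\tq<\infty$. Then
\[
\|a(D_0)e^{itD}\|_{L^{\tq'}\to L^q}\lesssim(1+|t|)^{-\frac32}.
\]
\end{lemma}

\begin{proof}
For an integer $\ell\ge1$, let $k_\ell$ be the restriction of $(1+|t|)^{3/2}w_t^a$ to the shell $\ell-1\le r<\ell$. This shell has volume $O(e^{2\rho\ell})$, and $|k_\ell|\lesssim\ell^3e^{-\rho\ell}$ by Theorem \ref{kernellow}. Convolution with $k_\ell$ therefore has norm
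\begin{itemize}
\item $O(\ell^3e^{-\rho\ell})$ from $L^1$ to $L^\infty$,
\item at most $\|k_\ell\|_{L^2}=O(\ell^3)$ from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$,
\item $O(\ell^4)$ from $L^2$ to $L^2$, by \eqref{L2} and \eqref{phi0}.
\end{itemize}
By the Riesz--Thorin theorem, its norm from $L^{\tq'}$ to $L^q$ is $O(\ell^4e^{-\epsilon\ell})$, with $\epsilon=\rho(1-\frac2q)(1-\frac2{\tq})>0$. This is summable in $\ell$.
\end{proof}

\subsection{Summation of the high frequencies}

For $1<p\le2$, every $L^p$ space satisfies the $2$--uniform convexity inequality \cite{BCL}
\begin{equation}\label{convex}
\Bigl\|\frac{u+v}2\Bigr\|_{L^p}^2+(p-1)\Bigl\|\frac{u-v}2\Bigr\|_{L^p}^2
\le\frac{\|u\|_{L^p}^2+\|v\|_{L^p}^2}2 .
\end{equation}
Define
\[
b(x)=\frac{(1-e^{-x})^2}{2x}\quad(x>0),\qquad Q_j=b(-4^{-j}\Delta)\quad(j\ge1).
\]

\begin{lemma}\label{LP}
For $1<p\le2$, we have $\sum_{j\ge1}\|Q_jf\|_{L^p}^2\le\frac1{p-1}\|f\|_{L^p}^2$.
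\end{lemma}

\begin{proof}
The heat semigroup is contractive on $L^p$, and so are its averages $A_h=\frac1h\int_0^he^{s\Delta}\,ds$. They satisfy
\[
\tfrac12(1+e^{h\Delta})A_h=A_{2h},\qquad\tfrac12(1-e^{h\Delta})A_h=b(-h\Delta).
\]
Inequality \eqref{convex}, with $u=A_hf$ and $v=e^{h\Delta}u$, gives
\[
(p-1)\,\|b(-h\Delta)f\|_{L^p}^2\le\|A_hf\|_{L^p}^2-\|A_{2h}f\|_{L^p}^2 .
\]
Sum over $h=2^{-1},\dots,2^{-J}$. The right side telescopes to at most $\|f\|_{L^p}^2$, for every $J$.
\end{proof}

Fix an even function $\chi\in C_c^\infty(\R)$ which equals $1$ on $[-1,1]$, vanishes outside $[-2,2]$ and is nonincreasing on $[0,\infty)$. Then $\eta(\lambda)=\chi(\lambda)-\chi(2\lambda)$ is nonnegative and $\chi(\lambda)+\sum_{j\ge1}\eta(2^{-j}\lambda)=1$. Given a symbol $m$ of order $-d\le0$, set
\[
a_0=\chi m,\qquad
a_j(\lambda)=\frac{2^{jd}\,m(\lambda)\,\eta(2^{-j}\lambda)}{b\bigl(4^{-j}(\lambda^2+\rho^2)\bigr)^2}\quad(j\ge1).
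\]
On the support of the numerator, the argument of $b$ stays in $[\frac14,4+\rho^2]$, where $b$ is smooth and positive. Hence $a_j$ is a bump at scale $2^j$, with bounds uniform in $j\ge1$. It is nonnegative if $m$ is. By the spectral theorem,
\begin{equation}\label{decomposition}
m(D_0)=a_0(D_0)+\sum_{j\ge1}2^{-jd}\,Q_j\,a_j(D_0)\,Q_j,
\end{equation}
with strong convergence on $L^2$.

\subsection{Global dispersive estimates}

\begin{theorem}\label{dispersive}
Let $n\ge2$, $2<q<\infty$ and $d=(n+1)(\frac12-\frac1q)$. For every symbol $m$ of order $-d$,
\begin{equation}\label{disp}
\|m(D_0)e^{itD}\|_{L^{q'}\to L^q}\lesssim
\begin{cases}
\;|t|^{-(n-1)(\frac12-\frac1q)}&\text{if }0<|t|\le1,\\
\;|t|^{-\frac32}&\text{if }|t|\ge1.
\end{cases}
\end{equation}
This applies to $m(D_0)=D^{-\sigma}\tD^{-\ts}$ whenever $\sigma,\ts\in\R$ and $\sigma+\ts\ge d$.
\end{theorem}

\begin{proof}
Let $K(t)$ denote the right side of \eqref{disp}. For $j\ge1$, interpolate between the $L^1\to L^\infty$ bound of Theorem \ref{kernelhigh} and the trivial $L^2$ bound. With $M$ large enough,
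\[
\|a_j(D_0)e^{itD}\|_{L^{q'}\to L^q}
\lesssim\bigl(2^{j\frac{n+1}2}|t|^{-\rho}(1+|t|)^{-M}\bigr)^{1-\frac2q}
\lesssim2^{jd}K(t).
\]
Lemma \ref{low} bounds the term $j=0$ by a multiple of $K(t)$. The operators $Q_j$ are self--adjoint and commute with $e^{itD}$. So for $f,g\in C_c^\infty(\Hn)$, \eqref{decomposition} gives
\[
|\langle m(D_0)e^{itD}f,g\rangle|
\lesssim K(t)\Bigl(\|f\|_{L^{q'}}\|g\|_{L^{q'}}+\sum_{j\ge1}\|Q_jf\|_{L^{q'}}\|Q_jg\|_{L^{q'}}\Bigr).
\]
By the Cauchy--Schwarz inequality and Lemma \ref{LP}, the last sum is $O(\|f\|_{L^{q'}}\|g\|_{L^{q'}})$.
\end{proof}

\section{Strichartz estimates}\label{Strichartz}

We write $L^pL^q$ for $L^p(\R;L^q(\Hn))$, and similarly with the Sobolev spaces of Appendix B. Solutions of \eqref{KG} are understood in the sense of Duhamel's formula
\begin{equation}\label{Duhamel}
u(t)=(\cos tD)f+\frac{\sin tD}D\,g+\int_0^t\frac{\sin(t-s)D}D\,F(s)\,ds .
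\end{equation}
Regularity will be measured by
\[
\alpha(q)=\tfrac{n+1}2\bigl(\tfrac12-\tfrac1q\bigr),\qquad
\beta(p,q)=n\bigl(\tfrac12-\tfrac1q\bigr)-\tfrac1p .
\]

\begin{definition}
The \emph{admissible} couples are $(\infty,2)$ and the couples $(p,q)$ with
\[
2\le p<\infty,\qquad2<q<\infty,\qquad\tfrac1p\ge\rho\bigl(\tfrac12-\tfrac1q\bigr).
\]
An admissible couple is \emph{sharp} if $\frac1p=\rho(\frac12-\frac1q)$.
\end{definition}

\begin{theorem}\label{strichartz}
Let $n\ge2$, let $(p,q)$ and $(\tp,\tq)$ be admissible, and let $\sigma\ge\alpha(q)$ and $\ts\ge\alpha(\tq)$. Then the solution of \eqref{KG} satisfies
\begin{equation}\label{str}
\|u\|_{L^pH^{1-\sigma,q}}+\|\partial_tu\|_{L^pH^{-\sigma,q}}
\lesssim\|f\|_{H^1}+\|g\|_{L^2}+\|F\|_{L^{\tp'}H^{\ts,\tq'}} .
\end{equation}
\end{theorem}

In \cite{AP} the left side is written $\|\nabla_{\R\times\Hn}u\|_{L^pH^{-\sigma,q}}$.

We use the following part of \cite[Theorem 1.2]{KT}. \emph{Let $U(t)$ be operators on the $L^2$ space of a measure space, such that
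\[
\|U(t)\|_{L^2\to L^2}\le C,\qquad\|U(t)U(s)^*\|_{L^1\to L^\infty}\le C\,|t-s|^{-\rho}.
\]
Then, for sharp admissible couples, $F\mapsto\int_{s<t}U(t)U(s)^*F(s)\,ds$ maps $L^{\tp'}L^{\tq'}$ to $L^pL^q$, with a bound depending only on $C$, $\rho$ and the exponents.}

\begin{proof}[Proof of Theorem \ref{strichartz}]
For a bounded symbol $m$, set
\[
\T_mF(t)=\int_{-\infty}^tm(D_0)\,e^{i(t-s)D}F(s)\,ds .
\]
In the first two steps we assume that $q,\tq>2$.

\smallskip\noindent
\emph{Step 1: one dyadic piece.} Let $a\ge0$ be a bump at scale $N$ and let $B=N^{\frac{n+1}2}$. We claim that
\begin{equation}\label{piece}
\|\T_a\|_{L^{\tp'}L^{\tq'}\to L^pL^q}\lesssim B^{1-\frac1q-\frac1{\tq}}=N^{\alpha(q)+\alpha(\tq)}.
\end{equation}
Multiply the volume measure of $\Hn$ by $B$. By Theorem \ref{kernelhigh}, the operators $U(t)=\sqrt a\,(D_0)\,e^{itD}$ then satisfy the hypotheses of Keel and Tao, uniformly in $N$. Returning to the original measure, we obtain \eqref{piece} for sharp couples.

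For general couples, let $I_k=[k,k+1)$ and $\T^{k,\ell}=\one_{I_k}\T_a\one_{I_\ell}$, where $k,\ell\in\Z$. An admissible couple becomes sharp when $p$ is suitably increased. H\"older's inequality on $I_k$ and $I_\ell$ thus gives
\begin{equation}\label{near}
\|\T^{k,\ell}\|_{L^{\tp'}L^{\tq'}\to L^pL^q}\lesssim B^{1-\frac1q-\frac1{\tq}}.
\end{equation}
If $|k-\ell|\ge2$, Theorem \ref{kernelhigh} also gives
\begin{equation}\label{far}
\|\T^{k,\ell}\|_{L^{\tp'}L^1\to L^pL^\infty}\lesssim B\,|k-\ell|^{-M}.
\end{equation}
Choose $\theta>0$ so small that $q_0=(1-\theta)q$ and $\tq_0=(1-\theta)\tq$ exceed $2$. The couples $(p,q_0)$ and $(\tp,\tq_0)$ are admissible. Interpolate \eqref{near} for these couples with \eqref{far} for $M=2/\theta$, giving weight $\theta$ to the latter. By the Riesz--Thorin theorem for mixed norms \cite{BP}, and by \eqref{near} itself when $|k-\ell|\le1$,
\[
\|\T^{k,\ell}\|_{L^{\tp'}L^{\tq'}\to L^pL^q}\lesssim B^{1-\frac1q-\frac1{\tq}}\,(1+|k-\ell|)^{-2}.
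\]
As $\tp'\le2\le p$, convolution with $(1+|k|)^{-2}$ maps $\ell^{\tp'}(\Z)$ to $\ell^p(\Z)$. This proves \eqref{piece}.

\smallskip\noindent
\emph{Step 2: summation.} Let $m\ge0$ be a symbol of order $-d$, with $d=\alpha(q)+\alpha(\tq)$, and decompose it by \eqref{decomposition}. Lemma \ref{low} and Young's inequality in time show that $\T_{a_0}$ maps $L^{\tp'}L^{\tq'}$ to $L^pL^q$. For test functions $F$ and $G$, \eqref{piece} gives
\[
|\langle(\T_m-\T_{a_0})F,G\rangle|\lesssim\sum_{j\ge1}\|Q_jF\|_{L^{\tp'}L^{\tq'}}\|Q_jG\|_{L^{p'}L^{q'}} .
\]
Since $p'\le2$, Minkowski's inequality and Lemma \ref{LP} give
\[
\Bigl(\sum_j\|Q_jG\|_{L^{p'}L^{q'}}^2\Bigr)^{\frac12}
\le\Bigl\|\Bigl(\sum_j\|Q_jG(t)\|_{L^{q'}}^2\Bigr)^{\frac12}\Bigr\|_{L^{p'}_t}
\lesssim\|G\|_{L^{p'}L^{q'}},
\]
and likewise for $F$. Hence $\T_m$ is bounded from $L^{\tp'}L^{\tq'}$ to $L^pL^q$. By complex conjugation and time reversal, we may replace $D$ by $-D$, and the range $s<t$ by $s>t$. We may therefore also integrate over all $s\in\R$. Splitting $F$ at $s=0$, we obtain moreover
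\begin{equation}\label{inhom}
\Bigl\|\int_0^tm(D_0)\,e^{\pm i(t-s)D}F(s)\,ds\Bigr\|_{L^pL^q}\lesssim\|F\|_{L^{\tp'}L^{\tq'}} .
\end{equation}

\smallskip\noindent
\emph{Step 3: conclusion.} Let $m\ge0$ be a symbol of order $-\alpha(q)$ and let $Tf(t)=m(D_0)e^{\pm itD}f$. Then
\begin{equation}\label{hom}
\|Tf\|_{L^pL^q}\lesssim\|f\|_{L^2}.
\end{equation}
This is obvious for $(p,q)=(\infty,2)$. Otherwise Step 2, applied to $m^2$ with $(\tp,\tq)=(p,q)$, shows that $TT^*$ is bounded. In turn, \eqref{hom} implies \eqref{inhom} in the cases left out. Use Minkowski's inequality if $(\tp,\tq)=(\infty,2)$. If $(p,q)=(\infty,2)$, apply the dual of \eqref{hom} for $(\tp,\tq)$ to the restriction of $F$ to the times between $0$ and $t$.

Finally, use \eqref{Duhamel} to express $\tD^{1-\sigma}u$ and $\tD^{-\sigma}\partial_tu$ in terms of $\tD f$, $g$ and $\tD^{\ts}F$, and expand the sines and cosines in exponentials. Up to constant factors, the multipliers acting on the data are positive symbols of order $-\sigma$, and those acting on the source are positive symbols of order $-\sigma-\ts$. So \eqref{hom} and \eqref{inhom} give \eqref{str}.
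\end{proof}

Let $\mathcal{S}$ be the set consisting of $(\infty,2)$ and of all $(p,q)$ with $2\le p\le\infty$ and $2<q<\infty$.

\begin{corollary}\label{square}
Estimate \eqref{str} holds for all $(p,q),(\tp,\tq)\in\mathcal{S}$, provided that
\[
\sigma\ge\max\{\alpha(q),\beta(p,q)\},\qquad\ts\ge\max\{\alpha(\tq),\beta(\tp,\tq)\}.
\]
\end{corollary}

\begin{proof}
If $(p,q)\in\mathcal{S}$ is not admissible, there is $q_*\in[2,q)$ such that $(p,q_*)$ is sharp admissible. Then $\beta(p,q)=\alpha(q_*)+n(\frac1{q_*}-\frac1q)$. Treat $(\tp,\tq)$ in the same way. Now apply Theorem \ref{strichartz} to the new couples, and Proposition B.1 on both sides.
\end{proof}

\begin{remark}
The case $p=\tp=2$ needed no separate argument. For $n=2$, the sharp couples with $q>2$ are included at the critical regularity, whereas \cite[Remark 5.5]{AP} leaves them out.
\end{remark}

\section{Global well--posedness in $L^p(\R,L^q(\Hn))$}\label{GWP}

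Let $\gamma>1$. We study
\begin{equation}\label{NLKG}
\partial_t^2u+D^2u=F(u),\qquad u(0)=f,\quad\partial_tu(0)=g,
\end{equation}
under the hypotheses
\begin{equation}\label{F}
|F(u)|\le C|u|^\gamma,\qquad|F(u)-F(v)|\le C\,(|u|^{\gamma-1}+|v|^{\gamma-1})\,|u-v|.
\end{equation}
We take $n\ge3$ until Remark \ref{two}. In the notation of \cite{AP}, the relevant powers are
\begin{gather*}
\gamma_1=1+\tfrac3n,\qquad
\gamma_2=1+\tfrac{4(n-1)}{(n-1)^2+4},\qquad
\gconf=1+\tfrac4{n-1},\\
\gamma_4=\begin{cases}
\;1+\frac4{n-2}&\text{if }n\le5,\\[1mm]
\;\frac{n-1}2+\frac3{n+1}-\sqrt{\bigl(\frac{n-3}2+\frac3{n+1}\bigr)^2-4\,\frac{n-1}{n+1}}&\text{if }n\ge6,
\end{cases}
\end{gather*}
and the relevant regularities are the following increasing functions of $\gamma$:
\[
\sigma_1=\tfrac{n+1}4\Bigl(1-\tfrac{n+5}{2n\gamma-n-1}\Bigr),\qquad
\sigma_2=\tfrac{n+1}4-\tfrac1{\gamma-1},\qquad
\sigma_3=\tfrac n2-\tfrac2{\gamma-1}.
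\]
Direct computation shows that $\gamma_1\le\gamma_2<\gconf$ and that
\begin{equation}\label{order}
\begin{gathered}
\sigma_1\ge\sigma_2\iff\gamma\le\gamma_2,\qquad
\sigma_2\ge\sigma_3\iff\gamma\le\gconf,\\
\sigma_1(\gamma_1)=0,\qquad\sigma_2(\gconf)=\sigma_3(\gconf)=\tfrac12 .
\end{gathered}
\end{equation}

\begin{theorem}\label{gwp}
Let $n\ge3$, assume \eqref{F}, and let
\[
\begin{cases}
\;\sigma>0\text{ be small enough}&\text{if }1<\gamma\le\gamma_1,\\
\;\sigma=\sigma_1(\gamma)&\text{if }\gamma_1<\gamma\le\gamma_2,\\
\;\sigma=\sigma_2(\gamma)&\text{if }\gamma_2<\gamma\le\gconf,\\
\;\sigma=\sigma_3(\gamma)&\text{if }\gconf<\gamma\le\gamma_4.
\end{cases}
\]
There are exponents $2\le p,q<\infty$ and constants $\delta,\varepsilon>0$ with the following property. If $\|f\|_{H^\sigma}+\|g\|_{H^{\sigma-1}}\le\delta$, then \eqref{NLKG} has exactly one solution in the closed ball of radius $\varepsilon$ of
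\[
X=C_b(\R;H^\sigma)\cap C_b^1(\R;H^{\sigma-1})\cap L^pL^q .
\]
\end{theorem}

\begin{proof}
It suffices to find $(p,q),(\tp,\tq)\in\mathcal{S}$ such that
\begin{gather}
\tfrac\gamma p+\tfrac1{\tp}=1,\qquad\tfrac\gamma q+\tfrac1{\tq}=1,\label{holder}\\
\alpha,\beta\le\sigma,\qquad\tilde\alpha,\tilde\beta\le1-\sigma,\label{regularity}
\end{gather}
where $\alpha=\alpha(q)$, $\beta=\beta(p,q)$, $\tilde\alpha=\alpha(\tq)$ and $\tilde\beta=\beta(\tp,\tq)$. Indeed, $p=\gamma\tp'$ and $q=\gamma\tq'$ are then finite. Let $\Phi(v)$ be the solution of \eqref{KG} with source $F(v)$. Apply Corollary \ref{square} to $\tD^{\sigma-1}\Phi(v)$ with $\ts=1-\sigma$, once for $(p,q)$ with regularity $\sigma$, and once for $(\infty,2)$ with regularity $0$. Continuity in time follows by approximation of the data and the source. By \eqref{F} and H\"older's inequality,
\begin{align*}
\|\Phi(v)\|_X&\le C\delta+C\|v\|_X^\gamma,\\
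\|\Phi(v)-\Phi(w)\|_X&\le C\bigl(\|v\|_X^{\gamma-1}+\|w\|_X^{\gamma-1}\bigr)\|v-w\|_X .
\end{align*}
If $C\varepsilon^{\gamma-1}\le\frac14$ and $C\delta\le\frac\varepsilon2$, then $\Phi$ is a contraction of the ball, and the theorem follows.

To find the exponents, we regard $\alpha,\beta,\tilde\alpha,\tilde\beta$ as affine functions of $\frac1p,\frac1q,\frac1{\tp},\frac1{\tq}$. From \eqref{holder} we get $\gamma\alpha+\tilde\alpha=\frac{n+1}4(\gamma-1)$ and $\gamma\beta+\tilde\beta=\frac n2(\gamma-1)-1$, that is,
\begin{align}
\gamma(\sigma-\alpha)+(1-\sigma-\tilde\alpha)&=(\gamma-1)(\sigma-\sigma_2),\label{idalpha}\\
\gamma(\sigma-\beta)+(1-\sigma-\tilde\beta)&=(\gamma-1)(\sigma-\sigma_3).\label{idbeta}
\end{align}

\smallskip\noindent
\emph{Case 1: $1<\gamma\le\gconf$.} By \eqref{order}, we have $0<\sigma\le\frac12$ and $\sigma\ge\max\{\sigma_1,\sigma_2,\sigma_3\}$. Set
\[
\tfrac1q=\tfrac12-\tfrac{2\sigma}{n+1},\qquad
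\tfrac1p=\max\Bigl\{\tfrac{n-1}{n+1}\,\sigma,\ \tfrac1{2\gamma}\Bigr\},
\]
and define $\frac1{\tp},\frac1{\tq}$ by \eqref{holder}. Then $(p,q)\in\mathcal{S}$, $\alpha=\sigma$ and $\beta=\frac{2n}{n+1}\sigma-\frac1p\le\sigma$. Identity \eqref{idalpha} gives $\tilde\alpha\le1-\sigma$. If $\frac1p=\frac{n-1}{n+1}\sigma$, then $\beta=\sigma$ and \eqref{idbeta} gives $\tilde\beta\le1-\sigma$. Otherwise $\tp=2$, and $\tilde\beta\le1-\sigma$ follows from the identity
\begin{equation}\label{idone}
\tfrac32-\sigma-n\bigl(\tfrac12-\tfrac1{\tq}\bigr)=\bigl(\tfrac{2n\gamma}{n+1}-1\bigr)(\sigma-\sigma_1),
\end{equation}
which holds for either value of $p$.

It remains to see that $(\tp,\tq)\in\mathcal{S}$. We have $\frac12\le\frac\gamma p\le\frac{n+3}{2(n+1)}<1$, so $2\le\tp<\infty$. Next, $\tilde\alpha\le1-\sigma<\frac{n+1}4$ gives $\frac1{\tq}>0$. Finally $\frac1{\tq}<\frac12$. For small $\sigma$ this holds because $\frac\gamma q$ is close to $\frac\gamma2$. For $\sigma=\sigma_1$ it follows from \eqref{idone}. For $\sigma=\sigma_2$ it follows from \eqref{idalpha}, which gives $\tilde\alpha=1-\sigma>0$.

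\smallskip\noindent
\emph{Case 2: $\gconf<\gamma\le\gamma_4$.} Write $h=\gamma-1$ and consider
\[
P(h)=h\Bigl(h-1+2\,\tfrac{n-1}{n+1}\,(1-\sigma_3)\Bigr)
=h^2-\bigl(n-3+\tfrac6{n+1}\bigr)h+4\,\tfrac{n-1}{n+1}.
\]
Suppose that $n\ge6$. At $h=\frac4{n-2}$ we have $\sigma_3=1$ and $P(h)=h(h-1)\le0$. Since $\gamma_4-1$ is the smaller root of $P$, it is at most $\frac4{n-2}$. Hence $\frac12\le\sigma\le1$ in every dimension. Set
\[
\tfrac1{\tq}=\tfrac12-\tfrac{2(1-\sigma)}{n+1},\qquad
\tfrac1{\tp}=\tfrac{n-1}{n+1}\,(1-\sigma),
\]
and define $p,q$ by \eqref{holder}. The couple $(\tp,\tq)$ is sharp admissible, and $\tilde\alpha=\tilde\beta=1-\sigma$. Since $\sigma\ge\sigma_3\ge\sigma_2$, identities \eqref{idalpha} and \eqref{idbeta} give $\alpha,\beta\le\sigma$.

It remains to see that $(p,q)\in\mathcal{S}$. We have $0<\frac1q\le\frac1\gamma(\frac12+\frac1{n+1})<\frac12$. If $n\le5$, then $p\ge\gamma\ge2$. If $n\ge6$, then $\gamma h(1-\frac2p)=P(h)\ge0$, so again $p\ge2$.
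\end{proof}

\begin{remark}\label{two}
Let $n=2$ and $\ts_1=\frac34-\frac3{2\gamma}$. Theorem \ref{gwp} then holds for
\[
\begin{cases}
\;\sigma\text{ slightly larger than }\max\{0,\ts_1\}&\text{if }1<\gamma\le3,\\
\;\sigma=\sigma_2&\text{if }3<\gamma<5,\\
\;\sigma_3\le\sigma\le1&\text{if }\gamma\ge5.
\end{cases}
\]
Indeed, for $\gamma<\gconf=5$ we have $\sigma_1<\ts_1$, and $\sigma_2\le\ts_1$ exactly when $\gamma\le3$. So the first two lines give $0<\sigma\le\frac12$, $\sigma\ge\max\{\sigma_1,\sigma_2,\sigma_3\}$ and $\sigma>\ts_1$. Case 1 applies, except for the check on $\tq$. Now $\frac1{\tq}=\frac{2\gamma}3(\sigma-\ts_1)>0$. This is less than $\frac12$ when $\sigma$ is close to $\ts_1$ and, as before, when $\sigma$ is small or equal to $\sigma_2$. For the third line, the choice of exponents in Case 2 applies unchanged. This covers the two--dimensional result of \cite{AP} and adds the endpoint $\sigma=\sigma_3$.
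\end{remark}

\section*{Appendix A}

Here are the two bounds used in Section \ref{Kernel}; see \cite[Chapter VIII, \S1]{St2}. Let $J$ be a compact interval, $\phi$ a smooth real function on $J$, and $\psi$ a smooth function on $\R$ supported in $J$. Set $I(\tau)=\int_Je^{i\tau\phi}\,\psi$ for real $\tau\ne0$.

\medskip\noindent
\textbf{Lemma A.1.} \emph{If $\phi''\ge c>0$ on $J$, then $|I(\tau)|\le C\,(c|\tau|)^{-1/2}\|\psi'\|_{L^1}$, with an absolute constant $C$.}

\medskip\noindent
\textbf{Lemma A.2.} \emph{If $\phi'\ge c>0$ on $J$, then $|I(\tau)|\le C_M(1+|\tau|)^{-M}$ for every $M\ge0$. The constant depends only on $M$, $c$, $J$ and bounds for finitely many derivatives of $\phi$ and $\psi$.}

\section*{Appendix B}

For $s\in\R$ and $1<q<\infty$, the Sobolev space $H^{s,q}=H^{s,q}(\Hn)$ has norm $\|\tD^sf\|_{L^q}$, and $H^s=H^{s,2}$. All choices of $\tilde\kappa\ge\rho$ give equivalent norms. The following standard embedding (see \cite[Chapter 7]{Tr} and \cite{CGM}) enters only through Corollary \ref{square}.

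\medskip\noindent
\textbf{Proposition B.1.} \emph{If $1<q_1\le q_2<\infty$ and $s_1-s_2\ge n(\frac1{q_1}-\frac1{q_2})$, then $H^{s_1,q_1}$ embeds continuously in $H^{s_2,q_2}$.}

\begin{thebibliography}{SSWZ}

\bibitem[AP]{AP} J.-Ph. Anker, V. Pierfelice, \emph{Wave and Klein--Gordon equations on hyperbolic spaces}, Anal. PDE 7 (2014), 953--995; arXiv:1104.0177.

\bibitem[APV]{APV} J.-Ph. Anker, V. Pierfelice, M. Vallarino, \emph{The wave equation on hyperbolic spaces}, J. Differential Equations 252 (2012), 5613--5661.

\bibitem[AZ]{AZ} J.-Ph. Anker, H.-W. Zhang, \emph{Wave equation on general noncompact symmetric spaces}, arXiv:2010.08467.

\bibitem[ANT]{ANT} T. Austin, A. Naor, R. Tessera, \emph{Sharp quantitative nonembeddability of the Heisenberg group into superreflexive Banach spaces}, arXiv:1007.4238.

\bibitem[AR]{AR} J. Avigad, J. Rute, \emph{Oscillation and the mean ergodic theorem for uniformly convex Banach spaces}, arXiv:1203.4124.

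\bibitem[BCL]{BCL} K. Ball, E.A. Carlen, E.H. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. 115 (1994), 463--482.

\bibitem[BP]{BP} A. Benedek, R. Panzone, \emph{The spaces $L^p$, with mixed norm}, Duke Math. J. 28 (1961), 301--324.

\bibitem[Br]{Br} P. Brenner, \emph{On $L_p$--$L_{p'}$ estimates for the wave--equation}, Math. Z. 145 (1975), 251--254.

\bibitem[CS]{CS} J.-L. Clerc, E.M. Stein, \emph{$L^p$--multipliers for noncompact symmetric spaces}, Proc. Nat. Acad. Sci. U.S.A. 71 (1974), 3911--3912.

\bibitem[CGM]{CGM} M. Cowling, S. Giulini, S. Meda, \emph{$L^p$--$L^q$ estimates for functions of the Laplace--Beltrami operator on noncompact symmetric spaces I}, Duke Math. J. 72 (1993), 109--150.

\bibitem[DW]{DW} W. Dai, C. Wang, \emph{Strichartz estimates for Klein--Gordon equations on asymptotically hyperbolic manifolds with applications}, arXiv:2610.11827.

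\bibitem[GV]{GV} J. Ginibre, G. Velo, \emph{Generalized Strichartz inequalities for the wave equation}, J. Funct. Anal. 133 (1995), 50--68.

\bibitem[He]{He} S. Helgason, \emph{Groups and geometric analysis}, Academic Press (1984).

\bibitem[KT]{KT} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem[Ko]{Ko} T.H. Koornwinder, \emph{Jacobi functions and analysis on noncompact semisimple Lie groups}, in \emph{Special functions: group theoretical aspects and applications}, Reidel (1984), 1--85.

\bibitem[LOS]{LOS} A. Lawrie, S.-J. Oh, S. Shahshahani, \emph{Profile decompositions for wave equations on hyperbolic space with applications}, arXiv:1410.5847.

\bibitem[LS]{LS} H. Lindblad, C.D. Sogge, \emph{On existence and scattering with minimal regularity for semilinear wave equations}, J. Funct. Anal. 130 (1995), 357--426.

\bibitem[MT1]{MT1} J. Metcalfe, M.E. Taylor, \emph{Nonlinear waves on 3D hyperbolic space}, Trans. Amer. Math. Soc. 363 (2011), 3489--3529.

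\bibitem[MT2]{MT2} J. Metcalfe, M.E. Taylor, \emph{Dispersive wave estimates on 3D hyperbolic space}, Proc. Amer. Math. Soc. 140 (2012), 3861--3866.

\bibitem[Pi]{Pi} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. 20 (1975), 326--350.

\bibitem[Si]{Si} T. Sideris, \emph{Nonexistence of global solutions to semilinear wave equations in high dimensions}, J. Differential Equations 52 (1984), 378--406.

\bibitem[SSW]{SSW} Y. Sire, C.D. Sogge, C. Wang, \emph{The Strauss conjecture on negatively curved backgrounds}, arXiv:1811.11608.

\bibitem[SSWZ]{SSWZ} Y. Sire, C.D. Sogge, C. Wang, J. Zhang, \emph{Strichartz estimates and Strauss conjecture on non--trapping asymptotically hyperbolic manifolds}, arXiv:1910.02510.

\bibitem[St1]{St1} E.M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Princeton Univ. Press (1970).

\bibitem[St2]{St2} E.M. Stein, \emph{Harmonic analysis: real--variable methods, orthogonality, and oscillatory integrals}, Princeton Univ. Press (1993).

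\bibitem[Ta]{Ta} D. Tataru, \emph{Strichartz estimates in the hyperbolic space and global existence for the semilinear wave equation}, Trans. Amer. Math. Soc. 353 (2001), 795--807.

\bibitem[To]{To} P.A. Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. 81 (1975), 477--478.

\bibitem[Tr]{Tr} H. Triebel, \emph{Theory of function spaces II}, Birkh\"auser (1992).

\bibitem[W]{W} X. Wei, \emph{Schr\"odinger estimates with arbitrarily small periodic regularity on $\mathbb{H}^2\times\mathbb{T}$}, arXiv:2610.27920.

\end{thebibliography}

\end{document}
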